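\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\artanh}{artanh}

\title{\textsc{An Explicit Index and the Shape of the Continuation Region
for a Diffusion with Unobserved Bernoulli Drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We stop a Wiener process with unobserved drift $\pm1$ so as to minimize an even, convex cost of the terminal position plus a constant cost per unit of time. Gaitsgori and Karatzas solved this problem under structural assumptions on the terminal cost. We solve it without them: one should continue exactly when the posterior odds of an upward drift lie below an explicit function of the current position. This gives a formula for the threshold of the original problem, and a necessary and sufficient condition for the lower free boundary to reach the diagonal. In their setting we also remove the nondegeneracy hypotheses from the regularity theory. We then take up their question on the curvature of the boundaries. The continuation region is convex for all exponential costs and for all costs with completely monotone second derivative, including $|x|^\beta$ with $1\le\beta\le2$. Their structural assumptions alone do not imply convexity.
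\end{abstract}

\section{Introduction}

Let $X(t)=x+Bt+W(t)$, where $W$ is a Brownian motion and $B=\pm1$ is an independent drift which cannot be observed. The problem is to minimize
\[
\ex\big[k(X(\tau))+c\tau\big]
\]
over the stopping times $\tau$ of $X$, for a constant $c>0$ and an even, convex function $k$. Gaitsgori and Karatzas \cite{GK} embed it in a family indexed by the initial position $x$ and the displacement $y$. Their main results (Theorems 4.8, 5.1 and 6.1 there) assume that an auxiliary function has a single valley. They show that the continuation region is then a strip $a(x)<y<b(x)$, whose boundaries are determined by a balancing equation and satisfy differential equations at nondegenerate points. We strengthen these results in three ways.

First, we dispense with the single-valley assumption. At a position $s>0$, continuation is strictly better than stopping if and only if the posterior odds of $\{B=1\}$ are smaller than
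\begin{equation}\label{index_intro}
\Lambda(s)=\sup_{\delta\ge-s,\ \delta\ne0}
\left(\frac{(k'(s)-c)\sinh\delta-e^{-\delta}\big(k(s+\delta)-k(s)-c\delta\big)}
{e^{\delta}\big(k(s+\delta)-k(s)+c\delta\big)-(k'(s)+c)\sinh\delta}\right)^{+}.
\end{equation}
This holds however many components the continuation set has (Theorem \ref{th_index}). It gives the analytic description of the original threshold requested in the third open problem of \cite[Section 8]{GK}; see Theorem \ref{th_original}.

Secondly, we replace the growth condition for contact with the diagonal $y=-x$ by an exact criterion. Under the assumption (A2) of \cite{GK}, we show that $b$ is of class $C^1$ throughout, and determine exactly when $a$ is (Theorem \ref{th_structure}). This answers their second open problem.

Thirdly, in every example of \cite{GK} that satisfies their assumptions, $a$ looks convex and $b$ concave. Their first open problem asks whether this is always so, and which assumptions imply it. We show that it is not always so. We also prove it for two classes of costs which contain all of those examples (Theorem \ref{th_curvature}). This is the hardest part of the paper, and it leaves the powers $|x|^\beta$ with $\beta>2$ undecided.

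\smallskip
\noindent\emph{Related Work.} To our knowledge, \cite{GK} is the only earlier treatment of this problem, and we use its filtering reduction and embedding. The solution of one-dimensional stopping problems by convex envelopes in the natural scale is classical \cite{DK,DY}, and \cite[Remark 4.9]{GK} notes that it applies here. Solving a whole family of stopping problems by one ratio-type index is the idea behind the Gittins index; for diffusions, see Karatzas \cite{Kar}, Bank and Baumgarten \cite{BB}, and Klimmek \cite{Kli}. What we add in Section \ref{sec_one} is the closed form \eqref{index_intro}, from which the later results are derived. Convexity of a free boundary as a function of time is known for the American put \cite{Eks}; our question concerns dependence on a parameter, and the method is different.

\smallskip
\noindent\emph{Preview.} A point belongs to the stopping set when a certain tangent line supports a certain graph. After normalization this condition is linear in the posterior odds, which yields \eqref{index_intro}. The continuation region is therefore the projection of a set in three variables, the third being $\delta$. To prove convexity we reparametrize $\delta$ by means of the Langevin function so that this larger set becomes convex.

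\smallskip
\noindent\emph{Organization.} Sections \ref{sec_model} and \ref{sec_filter} set up the model and the index. Section \ref{sec_one} solves the problem for fixed $x$. Sections \ref{sec_structure} and \ref{sec_curv} treat the structure and the curvature of the two-dimensional region. Section \ref{sec_original} returns to the original problem, Section \ref{sec_examples} has examples, and Section \ref{sec_open} lists what remains open.

\section{Model}\label{sec_model}

Let $\mathbb P(B=1)=p=1-\mathbb P(B=-1)$ with $0<p<1$. We write $V(x)$ for the infimum of $\ex[k(X(\tau))+c\tau]$ over the stopping times of $X$ with finite mean. The assumptions of \cite{GK} are the following.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=4em]
\item $k:\mathbb R\to[0,\infty)$ is even, convex, and of class $C^2$ on $(0,\infty)$.
\item On $(0,\infty)$ we have $k'>0$, and $P_k\coloneqq(k''+2c)/(2k')$ is convex.
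\item On $(0,\infty)$ we have $k'>0$, and $k'$ is log-concave.
\end{enumerate}
Only (A1) is in force unless we say otherwise. We write $k'(0)$ for $k'(0+)$.

\section{Filtering and the Index}\label{sec_filter}

We recall the reduction of \cite[Sections 3 and 4.1]{GK}. Put $y_0=\frac12\log\frac{1-p}{p}$ and $G(y)=\tanh(y-y_0)$. In the filtration of the observations, the displacement $Y=X-x$ is a diffusion with generator $\mathcal Lf=\frac12f''+Gf'$, and the posterior odds of $\{B=1\}$ equal $e^{2(Y-y_0)}$. Starting $Y$ at an arbitrary point $y$, set
\[
U(x,y)=\inf_\tau\ex_y\big[k(x+Y(\tau))+c\tau\big],\qquad\text{so that}\qquad V(x)=U(x,0).
\]
By symmetry we take $x\ge0$ and $y\ge-x$. Since $k$ is smallest at the origin, we may stop no later than the first time $Y$ hits $-x$. The continuation region is
\[
\C=\{(x,y):x\ge0,\ y\ge-x,\ U(x,y)<k(x+y)\},
\]
and $\C_x$ denotes its section at $x$. Throughout, we use the coordinates
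\[
s=x+y,\qquad \eta=y-y_0 .
\]

We shall need four analytic functions of $\delta\in\mathbb R$:
\[
\ell=\coth\delta-\frac1\delta,\qquad \varphi=\artanh\ell,\qquad
\sigma=\frac{2\delta^2}{e^{2\delta}-1-2\delta},\qquad \xi=\frac1{1-\ell}.
\]
The Langevin function $\ell$ is an odd increasing bijection onto $(-1,1)$, and $\sigma>0$. Direct computation gives
\begin{equation}\label{identities}
\xi=\delta+\sigma=e^{\varphi}\cosh\varphi,\qquad \sigma(\delta)+\sigma(-\delta)=2\cosh^2\varphi .
\end{equation}
For $s>0$ and $\delta\ge-s$, and also for $s=0<\delta$, let
\[
\Delta(s,\delta)=\int_0^1(1-u)k''(s+\delta u)\,du=\frac{k(s+\delta)-k(s)-\delta k'(s)}{\delta^2}\ \ge0,
\]
\begin{equation}\label{Psi}
\Psi(s,\delta)=e^{-2\varphi(\delta)}\,
\frac{k'(s)-c-\sigma(\delta)\Delta(s,\delta)}{k'(s)+c+\sigma(-\delta)\Delta(s,\delta)} .
\end{equation}
Denote the numerator and denominator in \eqref{index_intro} by $N$ and $D$. Then
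\[
N=\delta\sinh\delta\,(1-\ell)\big(k'(s)-c-\sigma(\delta)\Delta\big),\qquad
D=\delta\sinh\delta\,(1+\ell)\big(k'(s)+c+\sigma(-\delta)\Delta\big).
\]
Thus $D>0$ and $\Psi=N/D$ for $\delta\neq0$, and $\Lambda(s)=\sup_{\delta\ge-s}\Psi(s,\delta)^+$.

We use twice the rule of Biernacki and Krzy\.z \cite{BK}: if $\sum a_nt^n$ and $\sum b_nt^n$ converge for all $t$, if $b_n>0$, and if $a_n/b_n$ is monotone, then the quotient of the two series is monotone on $(0,\infty)$ in the same direction.

\begin{Lem}\label{lem_phi}
On $[0,\infty)$ the functions $\varphi$ and $\ell$ are concave, and $\varphi'\le1/3$. The index $\Lambda$ is continuous on $(0,\infty)$, and $\Lambda(s)\le e^{2\varphi(s)}\le e^{2s/3}$.
\end{Lem}

\begin{proof}
We have
\[
\varphi'=\frac{\sinh^2\delta-\delta^2}{\delta\sinh2\delta-\sinh^2\delta-\delta^2}.
\]
Both series start at $\delta^4$, and their coefficients of $\delta^{2n}$ have ratio $1/(2n-1)$. So $\varphi'$ decreases from $1/3$, and $\ell'=(1-\ell^2)\varphi'$ decreases too. By \eqref{Psi}, $\Psi<e^{-2\varphi(\delta)}$. This gives the bound on $\Lambda$, and shows that $\Psi^+\to0$ as $\delta\to\infty$, uniformly in $s$. Since $\Psi$ is continuous, so is $\Lambda$.
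\end{proof}

\section{The Embedded One-Dimensional Problem}\label{sec_one}

Fix $x\ge0$. Define $K_x$ on $[G(-x),1)$ by
\[
K_x(G(y))=k(x+y)+c\,yG(y),
\]
and let $\breve K_x$ be its greatest convex minorant.

\begin{Th}\label{th_index}
Assume (A1), and let $s=x+y>0$. Then
\begin{equation}\label{criterion}
(x,y)\in\C\quad\Longleftrightarrow\quad e^{2(y-y_0)}<\Lambda(s).
\end{equation}
The set $\C_x$ is a bounded open subset of $(-x,\infty)$, and the first exit time of $Y$ from it is optimal. On a component $(a,b)$ of $\C_x$,
\[
U(x,y)=\frac{(G(b)-G(y))K_x(G(a))+(G(y)-G(a))K_x(G(b))}{G(b)-G(a)}-c\,yG(y).
\]
\end{Th}

\begin{proof}
We have $\mathcal LG=0$ and $\mathcal L(yG)=1$, and both $G$ and $yG$ have bounded derivatives. So if $\tau$ has finite mean and does not exceed the hitting time of $-x$, It\^o's formula gives
\[
\ex_y[G(Y(\tau))]=G(y),\qquad
\ex_y[k(x+Y(\tau))+c\tau]=\ex_y\big[K_x(G(Y(\tau)))\big]-c\,yG(y).
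\]
By Jensen's inequality, $U(x,y)\ge\breve K_x(G(y))-cyG(y)$.

The function $K_x$ is continuous, and tends to infinity at $1$ because $c>0$. Hence $\breve K_x$ agrees with $K_x$ at $G(-x)$ and also tends to infinity at $1$. It is affine on each component of the open set $\{\breve K_x<K_x\}$, so no component reaches $1$. Each component thus corresponds to a bounded interval of values of $y$, and the exit time from that interval attains the lower bound. This proves that $U=\breve K_x(G(y))-cyG(y)$, together with the optimality claim and the formula for $U$.

It follows that $y\in\C_x$ if and only if the tangent to $K_x$ at $z=G(y)$ fails to lie below $K_x$. For $r=s+\delta\ge0$ and $\tilde z=G(r-x)$, put
\[
T(x,s,r)=K_x(\tilde z)-K_x(z)-K_x'(z)(\tilde z-z).
\]
Here $K_x'(z)=cy+(k'(s)+cz)\cosh^2\eta$ and $\tilde z-z=\sinh\delta/(\cosh\eta\cosh(\eta+\delta))$. Therefore
\begin{align}
\cosh(\eta+\delta)\,T
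&=(k(r)-k(s))\cosh(\eta+\delta)+c\delta\sinh(\eta+\delta)-\big(k'(s)\cosh\eta+c\sinh\eta\big)\sinh\delta\label{T1}\\
&=\tfrac12\big(e^{\eta}D-e^{-\eta}N\big)=\tfrac12e^{-\eta}D\,\big(e^{2\eta}-\Psi(s,\delta)\big).\label{T2}
\end{align}
Since $D>0$ for $\delta\ne0$, this proves \eqref{criterion}. Finally, \eqref{criterion} and Lemma \ref{lem_phi} give
\begin{equation}\label{apriori}
s<\tfrac32(x+y_0)\qquad\text{on }\C .\qedhere
\end{equation}
\end{proof}

\begin{remark}
Smoothness is not essential. If $k$ is only even and convex, replace $k'(s)$ in \eqref{index_intro} by a number in $[k'(s-),k'(s+)]$, and minimize the supremum over this number. The proof is the same, with supporting lines in place of tangents.
\end{remark}

\section{Back to Two Dimensions: Contact and Regularity}\label{sec_structure}

\subsection{Notation and Overview}

Let $\I=\{x\ge0:\C_x\ne\varnothing\}$. For $x\in\I$, put $a(x)=\inf\C_x$ and $b(x)=\sup\C_x$. We say that there is \emph{contact} at $x$ if some component of $\C_x$ has left endpoint $-x$. With the convention $\log0=-\infty$, define
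\[
\Gamma(s)=s-y_0-\tfrac12\log\Lambda(s),\qquad
x_{contact}=-y_0-\tfrac12\log\sup_{\delta>0}\Psi(0,\delta)^+ .
\]
We also set
\[
H(x,y)=\tfrac12k''(x+y)+G(y)k'(x+y)+c,\qquad \omega(\delta)=\coth\delta-\frac{\delta}{\sinh^2\delta}.
\]
The function $\omega$ is odd, and $0<\omega<1$ on $(0,\infty)$.

\begin{Th}\label{th_structure}
Assume (A1).

\noindent\textbf{(i)} A point $(x,y)$ with $x\ge0$ and $x+y>0$ lies in $\C$ if and only if $x>\Gamma(x+y)$. In particular, $\I=\{x\ge0:x>\inf\Gamma\}$. The sections $\C_x$ are intervals or empty for all $x$ and $p$ if and only if $\Gamma$ is quasi-convex.

\noindent\textbf{(ii)} There is contact for $x>x_{contact}$, and none for $x<x_{contact}$. Moreover, $x_{contact}<\infty$ if and only if
\begin{equation}\label{contact}
k(r)-k(0)-cr<\tfrac12\big(k'(0+)-c\big)\big(e^{2r}-1\big)\qquad\text{for some }r>0 .
\end{equation}

\noindent\textbf{(iii)} If $\I\neq\varnothing$, then $x+a(x)$ decreases to $\inf\{s>0:\Lambda(s)>0\}$ as $x\to\infty$. If $\liminf_{r\to\infty}e^{-2r}k(r)=0$, this limit is $\inf\{s>0:k'(s)>c\}$.

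\noindent\textbf{(iv)} Assume also (A2). Then $\C_x=(a(x),b(x))$ for $x\in\I$, the function $a$ is continuous, and $b$ is of class $C^1$ on all of $\I$. Moreover,
\begin{align}
1+b'&=\frac{(G(b)-G(a))\,\big(k'(x+b)+c\,\omega(b-a)\big)}{2H(x,b)},&&x\in\I,\label{ode_b}\\
1+a'&=-\frac{(G(b)-G(a))\,\big(k'(x+a)-c\,\omega(b-a)\big)}{2H(x,a)},&&x\in\I,\ x<x_{contact},\label{ode_a}
\end{align}
and the denominators are positive. If $x_{contact}$ is an interior point of $\I$, then $a$ is differentiable there if and only if $k''(0+)=\infty$.
\end{Th}

In \cite[Theorem 5.1]{GK}, contact is excluded when $k'(0+)\le c$, and established when $k'(0+)>c$ and $k(r)=o(e^{2r})$. Both statements follow from \eqref{contact}. The interval property in (iv) is also from \cite{GK}; we reprove it in order to locate the endpoints.

\subsection{The lower boundary and the diagonal}

\begin{proof}[Proof of Theorem \ref{th_structure} (i)--(iii)]
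Part (i) restates \eqref{criterion}. For its last assertion, note that $\Gamma+y_0$ does not depend on $p$, while $x+y_0$ takes every real value.

If $x>x_{contact}$, then $e^{-2(x+y_0)}<\Psi(0,\delta)$ for some $\delta>0$. By continuity, $e^{2(s-x-y_0)}<\Psi(s,\delta)$ for all small $s>0$, so there is contact. Conversely, let $(-x,b)$ be a component of $\C_x$. The chord of $K_x$ over it lies below $K_x$, so the slope of the chord is at most the right derivative of $K_x$ at $G(-x)$. This says that $T(x,0,x+b)\le0$, and \eqref{T2} gives $x\ge x_{contact}$. Next, $\Psi(s,\delta)>0$ means $N>0$, that is,
\begin{equation}\label{positive}
k(s+\delta)-k(s)-c\delta<\tfrac12(k'(s)-c)(e^{2\delta}-1).
\end{equation}
Taking $s=0$ completes the proof of (ii).

For (iii), observe that $x+a(x)=\inf\{s>0:\Gamma(s)<x\}$. If $k'(s)\le c$, then $\Lambda(s)=0$ by \eqref{Psi}. If $k'(s)>c$ and $\liminf e^{-2r}k(r)=0$, then \eqref{positive} holds for some large $\delta$.
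\end{proof}

\subsection{Regularity of the free boundaries}

\begin{proof}[Proof of Theorem \ref{th_structure} (iv)]
\underline{Step 1: Nondegeneracy.} Applying $\mathcal L$ to $K_x\circ G$ gives $K_x''(G(y))=2H(x,y)/G'(y)^2$. Now $H=k'(x+y)\,(P_k(x+y)+G(y))$. The second factor is positive for $y\ge y_0$ and strictly convex for $y<y_0$. So for $x\in\I$ there are $-x\le y_1<y_2$ such that $H<0$ on $(y_1,y_2)$ and $H>0$ outside $[y_1,y_2]$.

Points with $H<0$ lie in $\C_x$, and each component of $\C_x$ contains such a point. Hence $\C_x=(a,b)\supset(y_1,y_2)$. If $b=y_2$, then $K_x-\breve K_x$ would be strictly concave just to the left of $G(b)$, and would vanish at $G(b)$ together with its derivative. It would then be negative nearby, which is impossible. Thus $b>y_2$ and $H(x,b)>0$. In the same way, $H(x,a)>0$ if $a>-x$.

\underline{Step 2: Continuity.} Let $x_n\to x$ in $\I$. By \eqref{apriori}, we may assume that $a(x_n)\to a_*$ and $b(x_n)\to b_*$. Continuity of $H$ gives $a_*\le y_1<y_2\le b_*$. The chords for $x_n$ converge to an affine minorant of $K_x$ which touches it at $G(a_*)$ and $G(b_*)$. So $[a_*,b_*]\supset[a(x),b(x)]$, and $\breve K_x$ is affine between $G(a_*)$ and $G(b_*)$. Outside $[G(a(x)),G(b(x))]$, the function $\breve K_x=K_x$ is strictly convex. Hence the two intervals coincide.

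\underline{Step 3: The equations.} Write $d=x+a$ and $e=x+b$. We always have $T(x,e,d)=0$. If $d>0$, then also $T(x,d,e)=0$, and $\partial_rT$ vanishes at both points. From the definition of $T$,
\[
\partial_sT=-2H(x,y)\,(\tilde z-z)/G'(y).
\]
Let $F$ be the right-hand side of \eqref{T1}, regarded as a function of $\eta$ with $s$ and $r$ fixed. Then
\[
\cosh(\eta+\delta)\,\partial_\eta F-\sinh(\eta+\delta)\,F=\big(k'(s)-c\,\omega(\delta)\big)\sinh^2\delta .
\]
Since $\partial_x=-\partial_\eta$, this reads
\[
\partial_xT=-\big(k'(s)-c\,\omega(\delta)\big)(\tilde z-z)^2/G'(y).
\]
For $x<x_{contact}$, the system $T(x,d,e)=T(x,e,d)=0$ has a diagonal Jacobian in $(d,e)$, which is invertible by Step 1. For $x>x_{contact}$, we use the single equation $T(x,e,0)=0$. In both cases, Step 2 and the implicit function theorem show that each free endpoint is of class $C^1$, with derivative $-\partial_xT/\partial_sT$. This is \eqref{ode_b} and \eqref{ode_a}. The right-hand side of \eqref{ode_b} is continuous on $\I$, so \eqref{ode_b} holds at $x_{contact}$ too.

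Suppose finally that $x_{contact}$ is interior to $\I$. Then $k'(0+)>c$ by \eqref{Psi}, so the numerator in \eqref{ode_a} has a positive limit as $x\uparrow x_{contact}$. The limit $k''(0+)\in[0,\infty]$ exists because $P_k$ is convex. Hence $1+a'$ has a left limit in $[-\infty,0]$, which is zero exactly when $k''(0+)=\infty$. To the right of $x_{contact}$ we have $1+a'=0$.
\end{proof}

\section{Curvature of the Free Boundaries}\label{sec_curv}

\subsection{Overview}

Recall that a smooth function $f$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^nf^{(n)}\ge0$ for all $n\ge0$.

\begin{Th}\label{th_curvature}
Fix $c>0$ and $p\in(0,1)$.

\noindent\textbf{(i)} Assume (A1). Suppose that $k''$ is completely monotone on $(0,\infty)$, or that $k(s)=\alpha(e^{\lambda|s|}-\gamma)$ with $\alpha,\lambda>0$. Then $\C$ is convex. In particular, $a$ is convex and $b$ is concave on $\I$.

\noindent\textbf{(ii)} There is a cost satisfying (A1), (A2) and (A3) for which $b$ is not concave.
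\end{Th}

The coordinates $(s,\eta)$ are an affine function of $(x,y)$. By \eqref{criterion}, part (i) will follow if the set
\begin{equation}\label{lift}
\{(s,\eta,\delta):\ s>0,\ \delta\ge-s,\ e^{2\eta}<\Psi(s,\delta)\}
\end{equation}
becomes convex after a change of the variable $\delta$. Indeed, its projection on the first two coordinates is then convex, and $\C$ is the part of this projection where $x\ge0$. The next subsection supplies the inequalities needed.

\subsection{Three lemmas on special functions}

Primes in this subsection denote derivatives in $\delta$.

\begin{Lem}\label{lem_sigma}
On $(0,\infty)$, the function $\sigma$ is decreasing and convex. It is also convex as a function of $\ell$.
\end{Lem}

\begin{proof}
Differentiation gives
\begin{equation}\label{sigma_prime}
-\sigma'=\frac{2\ell\,e^{-\delta}}{(1-\ell)^2\sinh\delta}>0,\qquad
\frac{\ell'}{-\sigma'}=\frac{\sinh^2\delta-\delta^2}{2\delta(\delta\cosh\delta-\sinh\delta)}\cdot\frac{e^{\delta}}{\xi^2}.
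\end{equation}
In the first factor, the coefficients of $\delta^{2n}$, $n\ge2$, have the increasing ratio $2^{2n-4}/(n(n-1))$. So this factor increases. The second factor increases if $\xi'/\xi\le1/2$. When $\ell\le1/2$, this follows from $\xi'/\xi=(1+\ell)\varphi'$ and Lemma \ref{lem_phi}. When $\ell\ge1/2$, it follows from $\xi\ge2$ and $\xi'=1+\sigma'<1$.

Thus $d\sigma/d\ell=\sigma'/\ell'$ increases. Since $\ell'$ is positive and decreasing, $-\sigma'=\ell'\cdot(-\sigma'/\ell')$ decreases.
\end{proof}

For $\theta\in\mathbb R$, define
\[
Z_\theta(\delta)=\int_0^\delta e^{\theta u}\sinh(\delta-u)\,du,\qquad
m_\theta=\log\frac{Z_\theta}{Z_{-1}},\qquad
\E(v)=\int_0^1(1-u)e^{vu}\,du .
\]
Then $Z_\theta>0$ for $\delta\neq0$, and $m_\theta$ is analytic on $\mathbb R$. We have $Z_{\pm1}=\frac12\delta\sinh\delta\,(1\pm\ell)$, so $m_1=2\varphi$. For any smooth function $k$, an integration by parts gives
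\begin{equation}\label{average}
k'(s)\pm\sigma(\mp\delta)\Delta(s,\delta)
=\frac1{Z_{\pm1}}\int_0^\delta e^{\pm u}\sinh(\delta-u)\,\big(k'\pm\tfrac12k''\big)(s+u)\,du .
\end{equation}
Taking $k'(s)=e^{\mu s}$, we obtain for every real $\mu$
\begin{equation}\label{exp_id}
\begin{split}
1-\mu\,\sigma(\delta)\,\E(\mu\delta)&=(1-\mu/2)\,e^{m_{\mu-1}},\\
1+\mu\,\sigma(-\delta)\,\E(\mu\delta)&=(1+\mu/2)\,e^{m_{\mu+1}-2\varphi}.
\end{split}
\end{equation}
Taking $k'(s)=s$, we obtain
\begin{equation}\label{mean}
\partial_\theta\log Z_\theta\big|_{\theta=-1}=(1-\sigma)/2 .
\end{equation}

\begin{Lem}\label{lem_key}
\textbf{(a)} As a function of $\varphi\in\mathbb R$, $m_\theta$ is concave if $|\theta|<1$ and convex if $|\theta|>1$.

\noindent\textbf{(b)} If $\theta<-1$, then $m_\theta$ is a convex function of $\ell\in[0,1)$.
\end{Lem}

\begin{proof}
Since $Z_\theta(-\delta)=Z_{-\theta}(\delta)$, we have $m_\theta(-\delta)=m_{-\theta}(\delta)-2\varphi(\delta)$. It therefore suffices to consider $\delta>0$.

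\underline{Step 1: An equation free of $\theta$.} Put
\[
\chi_\theta=\Big(\log\frac{Z_\theta}{\sinh\delta}\Big)'
=\frac{1}{Z_\theta\sinh\delta}\int_0^\delta e^{\theta u}\sinh u\,du>0 .
\]
The product $\chi_\theta\sinh\delta$ is the mean of the increasing function $\sinh u/\sinh(\delta-u)$ under the density proportional to $e^{\theta u}\sinh(\delta-u)$ on $(0,\delta)$. Hence $\partial_\theta\chi_\theta>0$. We also have
\begin{equation}\label{chi_special}
\chi_{\pm1}=\frac{e^{\pm(\delta-2\varphi)}}{\sinh\delta},\qquad
\chi_1-\chi_{-1}=2\varphi',\qquad
2\,\partial_\theta\chi_\theta\big|_{\theta=-1}=-\sigma'=\chi_{-1}\sinh2\varphi,
\end{equation}
where the last two equalities come from \eqref{mean} and \eqref{sigma_prime}.

From $Z_\theta'=\theta Z_\theta+\sinh\delta$ we get $\chi_\theta=\theta-\coth\delta+\sinh\delta/Z_\theta$. With $S=1/\sinh^2\delta$, it follows that $\chi_\theta'-S=-\chi_\theta\sinh\delta/Z_\theta$. A logarithmic derivative now eliminates $\theta$:
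\begin{equation}\label{chi_ode}
\chi''=S'+(\chi'-S)\Big(\frac{\chi'}{\chi}-\chi\Big).
\end{equation}

\underline{Step 2: Two reference lines.} For fixed $\delta$, the curve $\theta\mapsto(\chi_\theta,\chi_\theta')$ is the graph of a smooth function of $\chi$. Let $(\theta_1,\theta_2)$ be $(-1,1)$ or $(-1,-1)$. Let $A+q\chi$ be, respectively, the chord through the points $\theta=\pm1$ or the tangent at $\theta=-1$. We claim that in both cases
\begin{equation}\label{signs}
q\le0,\qquad A<0 .
\end{equation}
For the chord, \eqref{chi_special} gives $q=\varphi''/\varphi'\le0$ and
\[
A\Big(\frac1{\chi_1}-\frac1{\chi_{-1}}\Big)=\Big(\log\frac{\chi_1}{\chi_{-1}}\Big)'=2-4\varphi'>0 .
\]
Since $\chi_1>\chi_{-1}$, this forces $A<0$. For the tangent, \eqref{chi_special} and Lemma \ref{lem_sigma} give $q=\sigma''/\sigma'\le0$ and
\[
\frac{A}{\chi_{-1}}=\frac{\chi_{-1}'}{\chi_{-1}}-\frac{\sigma''}{\sigma'}=-(\log\sinh2\varphi)'<0 .
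\]

\underline{Step 3: A divided difference stays positive.} Fix $\theta\notin\{\theta_1,\theta_2\}$. Let $\R(\delta)$ be the second divided difference of $\chi'$, as a function of $\chi$, at the nodes $\chi_{\theta_1},\chi_{\theta_2},\chi_\theta$. Thus
\begin{equation}\label{residual}
\chi_\theta'-A-q\chi_\theta=\R\,(\chi_\theta-\chi_{\theta_1})(\chi_\theta-\chi_{\theta_2}).
\end{equation}
We show that $\R>0$. The function $\chi_\theta-1/\delta$ is analytic in $(\theta,\delta)$ near $\delta=0$, and equals $\theta/3+(\theta^2/18+\mathrm{const})\,\delta+O(\delta^2)$. Hence $\R(0+)=1/2$.

Write $\R=\det(1,\chi,\chi')/\det(1,\chi,\chi^2)$, with one row for each node; for the double node, the second row is the $\theta$-derivative of the first. The derivative of the numerator is $\det(1,\chi,\chi'')$. So at a zero of $\R$, the derivative $\R'$ is the second divided difference of $\chi''$. At such a zero, $\chi'$ agrees with $A+q\chi$ at the three nodes, counted with multiplicity. By \eqref{chi_ode}, $\chi''$ then agrees in the same sense with
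\[
S'+(A-S+q\chi)\Big(\frac A\chi+q-\chi\Big)
=\frac{A(A-S)}{\chi}-q\chi^2+(\text{an affine function of }\chi).
\]
By \eqref{signs}, we conclude that at every zero of $\R$
\[
\R'=\frac{A(A-S)}{\chi_{\theta_1}\chi_{\theta_2}\chi_\theta}-q>0 .
\]
Thus $\R$ cannot have a first zero.

\underline{Step 4: Conclusion.} Note that $m_\theta'=\chi_\theta-\chi_{-1}$. For the chord, \eqref{residual} gives
\[
\Big(\frac{m_\theta'}{\varphi'}\Big)'=\frac{\R\,(\chi_\theta-\chi_{-1})(\chi_\theta-\chi_1)}{\varphi'},
\]
which has the sign of $\theta^2-1$. This proves (a). For the tangent and $\theta<-1$, we get
\[
\frac{m_\theta'}{\sigma'}>0,\qquad
\Big(\frac{m_\theta'}{\sigma'}\Big)'=\frac{\R\,(\chi_\theta-\chi_{-1})^2}{\sigma'}<0 .
\]
As $\sigma$ is decreasing, $m_\theta$ is an increasing convex function of $\sigma$. Part (b) now follows from Lemma \ref{lem_sigma}.
\end{proof}

For completely monotone $k''$ we shall use the parameter
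\[
\upsilon=\varphi(\delta)\ \text{ for }\delta\le0,\qquad \upsilon=\ell(\delta)\ \text{ for }\delta\ge0 .
\]
The map $\delta\mapsto\upsilon$ is a $C^1$ diffeomorphism of $\mathbb R$ onto $(-\infty,1)$.

\begin{Lem}\label{lem_param}
For every $\mu>0$, the functions $\varphi$, $m_{-1-\mu}$ and $\log\big(\xi^2\E(-\mu\delta)\big)$ are convex in $\upsilon$. So is $\max(-\delta,0)$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem_phi} and oddness, $-\delta$ is a convex decreasing function of $\varphi\le0$. This gives the last assertion. The other three functions are of class $C^1$, so we may treat the two signs of $\upsilon$ separately. The claim is clear for $\varphi$, and for $m_{-1-\mu}$ it is Lemma \ref{lem_key}.

Let $g=\log\E(-\mu\delta)$. For $\delta\le0$, the function $\log\xi=\log\frac12(1+e^{2\varphi})$ is convex in $\varphi$. So is $g$, because $\log\E$ is convex and increasing.

For $\delta>0$, we have $g'=-\mu\,\ex[J]$ and $g''=\mu^2\,\mathrm{Var}(J)$, where $J$ has density proportional to $(1-u)^+e^{-\mu\delta u}$ on $(0,\infty)$. This density is convex and non-increasing, hence a mixture of the triangular densities $2(r-u)^+/r^2$. For each of these, the second moment is $3/2$ times the squared mean. By Jensen's inequality, $\ex[J^2]\ge\frac32(\ex[J])^2$; that is, $g''\ge(g')^2/2$.

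Put $\zeta=-\ell''/\ell'\ge0$. The function $\xi=\delta+\sigma$ is convex and $\xi'=\xi^2\ell'$, so $\zeta\le2\xi\ell'$. Therefore
\[
(\ell')^2\frac{d^2}{d\ell^2}(2\log\xi+g)=2(\xi\ell')^2+g''+\zeta g'\ \ge\ 2(\xi\ell')^2-\frac{\zeta^2}2\ \ge\ 0 .\qedhere
\]
\end{proof}

\subsection{Convexity of the continuation region}

\begin{proof}[Proof of Theorem \ref{th_curvature} (i)]
\underline{Exponential costs.} Let $k'(s)=Ce^{\lambda s}$, so that $\Delta=C\lambda e^{\lambda s}\E(\lambda\delta)$. By \eqref{Psi} and \eqref{exp_id}, the inequality $e^{2\eta}<\Psi(s,\delta)$ is equivalent to
\[
C(1+\lambda/2)\,e^{2\eta+\lambda s+m_{\lambda+1}}+c\,e^{2\eta+2\varphi}+c\ <\ C(1-\lambda/2)\,e^{\lambda s+m_{\lambda-1}} .
\]
For $\lambda\ge2$ it never holds. For $\lambda<2$, take $(s,\eta,\varphi)$ as coordinates. By Lemma \ref{lem_key}(a), the left-hand side is a sum of log-convex functions, hence log-convex, and the right-hand side is log-concave. The constraint $\delta\ge-s$ reads $\varphi\ge-\varphi(s)$, which is convex by Lemma \ref{lem_phi}. So the set \eqref{lift} is convex in these coordinates.

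\smallskip
\underline{Completely monotone $k''$.} Put $t=-\eta-\varphi$. Since $\Psi<e^{-2\varphi}$, the inequality $e^{2\eta}<\Psi$ requires $t>0$. By \eqref{identities}, for $t>0$ it is equivalent to
\begin{equation}\label{test}
k'(s)-w\,\Delta(s,\delta)-c\coth t>0,\qquad
w=\sigma+\cosh^2\varphi\,(\coth t-1)=\sigma+\frac{2\xi^2e^{2\eta}}{1-e^{-2t}} .
\end{equation}
Take $(s,\eta,\upsilon)$ as coordinates. By Lemma \ref{lem_param}, $t$ is concave and the domain $\{s>0,\ \delta\ge-s,\ t>0\}$ is convex. On this domain $\coth t$ is convex, and $1/(1-e^{-2t})$ is log-convex. It remains to prove that $k'-w\Delta$ is concave.

Consider first $k'(s)=1-e^{-\mu s}$ with $\mu>0$. Then $\Delta=\mu e^{-\mu s}\E(-\mu\delta)$, and \eqref{exp_id} gives
\[
k'-w\Delta=1-(1+\mu/2)\,e^{-\mu s+m_{-1-\mu}}-\frac{2\mu\,e^{2\eta-\mu s}\,\xi^2\E(-\mu\delta)}{1-e^{-2t}} .
\]
Both subtracted terms are log-convex by Lemma \ref{lem_param}, so this function is concave. Dividing by $\mu$ and letting $\mu\downarrow0$ gives the same conclusion for $k'(s)=s$.

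In general, Bernstein's theorem \cite[Theorem 1.4]{SSV} says that a completely monotone function is the Laplace transform of a positive measure $\nu$ on $[0,\infty)$. Applied to $k''$, it gives
\[
k'(s)=k'(0+)+\int\frac{1-e^{-\mu s}}{\mu}\,\nu(d\mu),\qquad
\Delta(s,\delta)=\int e^{-\mu s}\E(-\mu\delta)\,\nu(d\mu),
\]
where the first integrand is read as $s$ at $\mu=0$. Thus $k'-w\Delta$ is a constant plus a mixture of the concave functions just considered. Hence \eqref{test} defines a convex set.
\end{proof}

\subsection{A counterexample}

\begin{proof}[Proof of Theorem \ref{th_curvature} (ii)]
For $n\ge1$, let $k=k_n$ be the even function with $k(0)=0$ and
\[
k'(s)=4c\,\exp\Big(\frac{n^2}{2}-\frac{((n^2-s)^+)^2}{2n^2}\Big),\qquad s>0 .
\]
Then $k''/k'=(1-s/n^2)^+$ is convex and non-increasing, and $1/k'$ is log-convex. So (A1)--(A3) hold.

Since $k'(0+)=k''(0+)=4c$, we have $\Psi(0,0+)=1/7$. By Theorem \ref{th_structure}(ii), there is $x_1\ge0$, independent of $n$, such that $a(x)=-x$ for all $x\ge x_1$. The function $e(x)=x+b(x)$ is continuous and strictly increasing by \eqref{ode_b}. It is unbounded, because \eqref{positive} holds for every $s>0$ when $\delta$ is large. By \eqref{apriori}, its range on $[x_1,\infty)$ contains $[s_1,\infty)$, where $s_1=\frac32(x_1+y_0)$.

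The equation $T(x,e(x),0)=0$ and \eqref{T2} show that the inverse of $e$ on $[s_1,\infty)$ is $s\mapsto s-y_0-\frac12\log\Psi(s,-s)$. If $b$ were concave, this inverse would be convex. Then
\[
\Psi(s,-s)=\frac{2(k(s)-cs)-(k'(s)-c)(1-e^{-2s})}{(k'(s)+c)(1-e^{-2s})-2e^{-2s}(k(s)+cs)}
\]
would be log-concave on $[s_1,\infty)$.

Now fix $v<0$ and take $s=n^2+nv$. For large $n$,
\[
k'(s)=4c\,e^{n^2/2}e^{-v^2/2},\qquad k(s)=4c\,n\,e^{n^2/2}\int_{-n}^ve^{-u^2/2}\,du .
\]
Consequently, as $n\to\infty$,
\[
\frac{\Psi(s,-s)}{2n}\ \longrightarrow\ e^{v^2/2}\int_{-\infty}^ve^{-u^2/2}\,du=\int_0^\infty e^{vu-u^2/2}\,du .
\]
The limit is strictly log-convex in $v$. For all large $n$, log-concavity therefore fails at the three points $v=-3,-2,-1$, and $b$ is not concave.
\end{proof}

\section{Back to the Original Problem}\label{sec_original}

We now set $y=0$. Let $\C^0=\{x\ge0:V(x)<k(x)\}$.

\begin{Th}\label{th_original}
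Assume (A1). Then
\[
\C^0=\Big\{x>0:\ \Lambda(x)>\frac p{1-p}\Big\},
\]
and for $x>0$ an optimal stopping time is
\[
\tau^*=\inf\Big\{t\ge0:\ X(t)=0\ \text{ or }\ \frac{p}{1-p}\,e^{2(X(t)-x)}\ge\Lambda(X(t))\Big\}.
\]
The set $\C^0$ is empty or a right half-line for every $p$ if and only if $\Lambda$ is non-decreasing. This is so under (A3), and then
\[
\C^0=(x^*,\infty),\qquad x^*=\inf\{x>0:\Lambda(x)>p/(1-p)\}.
\]
\end{Th}

\begin{proof}
Since $e^{-2y_0}=p/(1-p)$, the first two assertions are Theorem \ref{th_index} at $y=0$. The third follows because $p/(1-p)$ takes every positive value. Under (A3), both $c/k'(s)$ and
\[
\frac{\Delta(s,\delta)}{k'(s)}=\frac1{\delta^2}\int_0^\delta\Big(\frac{k'(s+u)}{k'(s)}-1\Big)du
\]
are non-increasing in $s$, for either sign of $\delta$. By \eqref{Psi}, $\Psi(s,\delta)^+$ is then non-decreasing in $s$. The range of $\delta$ grows with $s$, so $\Lambda$ is non-decreasing. Finally, $\C^0$ is open by Lemma \ref{lem_phi}.
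\end{proof}

The existence of a threshold under (A3) was shown in \cite[Theorem 6.1]{GK}; the formula for it is new. For $x<0$, replace $(x,p)$ by $(-x,1-p)$.

\section{Examples}\label{sec_examples}

\noindent\emph{Linear cost.} Let $k(s)=\alpha|s|$ with $\alpha>c$. Here $\Delta=0$, so the supremum defining $\Lambda$ is attained at $\delta=-s$. We obtain
\[
\Lambda(s)=\frac{\alpha-c}{\alpha+c}\,e^{2\varphi(s)},\qquad
\ell(x^*)=\Big(\frac{\alpha(2p-1)+c}{\alpha+c(2p-1)}\Big)^+ .
\]
Letting $c\downarrow0$ shows that the bound $\Lambda\le e^{2\varphi}$ of Lemma \ref{lem_phi} is sharp.

\smallskip
\noindent\emph{Quadratic cost.} Let $k(s)=s^2$ and $p=1/2$. By \eqref{T1}, $x\in\C^0$ if and only if $(2x-L)\,\ell(L)>1+c$ for some $L\in(0,x]$. Hence
\[
x^*=\frac12\min_{L>0}\Big(L+\frac{1+c}{\ell(L)}\Big).
\]
The constraint $L\le x$ is inactive, since at the minimizer $(1+c)/\ell=\ell/\ell'\ge L$ by concavity.

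\smallskip
\noindent\emph{Contact without a growth condition.} If $k''(0+)<2(k'(0+)-c)$, then \eqref{contact} holds for small $r$. The lower boundary then reaches the diagonal, however fast $k$ grows.

\section{Open Problems}\label{sec_open}

Theorem \ref{th_curvature} leaves two questions. We do not know whether $\C$ is convex for $k(s)=|s|^\beta$ with $\beta>2$. Nor do we know whether (A1)--(A3) imply convexity of the lower boundary $a$ alone, since our counterexample concerns only $b$.

The last two problems of \cite[Section 8]{GK}, on general priors and on controlled observations, are not addressed here. Our argument relies on the filtered process being a time-homogeneous diffusion in one dimension.

\end{document}
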